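# Secure frequency estimation: the optimal trade-off between communication, privacy and accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Özgür, Cormode and Bharadwaj showed that securely computing the exact histogram of $n$ items from a domain of size $d\gg n$ costs $\Theta(n\log d)$ bits per user. Their bounds for approximate and private histograms left gaps in both communication and error. We close both gaps. With $B$ bits per user and $(\varepsilon,\delta)$-differential privacy, the optimal $\ell_\infty$ error has order
$$\min\Big\{n,\ \frac{n\log d}{B}+\frac{\min\{\log d,\log(1/\delta)\}}{\varepsilon}\Big\},$$
and it is attained in time $\mathrm{poly}(n,\log d)$. For superpolynomial domains we also find the leading constant: error $\beta$ costs $(1+o(1))\,n\log d/(2\beta+1)$ bits.

## 1. Model and results

Logarithms are in base 2. User $i\in[n]$ holds $x_i\in[d]$, where $n,d\ge2$. The histogram is $\mu$, with $\mu_x=|\{i:x_i=x\}|$.

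We use the model of [1] without dropouts. There is a public seed $R$. The users also hold possibly correlated randomness $\theta_1,\dots,\theta_n$, hidden from the server. All of this is independent of the data. User $i$ sends one $B$-bit message $Y_i=g_i(x_i,\theta_i,R)$. The server computes an estimate $\hat\mu$ from its *view* $(R,Y_1,\dots,Y_n)$. The protocol is *secure* if:

- **(S1)** the law of the view depends on the data only through $\mu$;
- **(S2)** for each $i$, the law of $(R,(Y_j)_{j\ne i})$ does not depend on the data.

The protocol is $(\varepsilon,\delta)$-DP if the whole view is $(\varepsilon,\delta)$-differentially private under replacement of one user's item. We write $\varepsilon$-DP when $\delta=0$. The value $\varepsilon=\infty$ means that privacy is not required.

### 1.1 Best previous results

**Exact recovery.** The main theorem of [1] is that exact recovery costs $\Theta(n\log d)$ bits when $d\ge n^{1+\Omega(1)}$. Power sums attain this efficiently [2]. Recent randomized sketches approach the counting bound for multisets [3] and for sets [4].

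**Approximate recovery.** For $\ell_\infty$ error $\beta$, the lower bound of [1] is $\Omega((n/\beta)\log d)$ bits. Its protocol uses $O((n/\beta)\log d\,\log n)$ bits. The authors attribute the gap to modular arithmetic and leave it open. Gascón, Kairouz, Sun and Suresh [5] obtain efficient decoding, without privacy, with communication that is optimal up to logarithmic factors.

**Private recovery.** The protocol of [1] has $\ell_\infty$ error $O(\sqrt{\log d\log(1/\delta)}/\varepsilon)$. The optimal error for a trusted curator is $\Theta(\Lambda/\varepsilon)$ (see [6]), where
$$\Lambda=\min\{\log d,\ \log(1/\delta)\}.$$
The ratio of these errors is unbounded both for $\delta\ll1/d$ and for $\delta\gg1/d$. In the shuffle model, Balcer and Cheu [7] obtain error independent of $d$, using order $d$ messages per user.

### 1.2 New results

**Theorem 1 (the trade-off).** Fix $c\in(0,1)$. There is a constant $C_c$ such that the following holds. Let $B\ge1$, $0<\varepsilon\le\infty$ and $0\le\delta\le n^{-2}$, and put
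$$\beta=\min\Big\{n,\ \frac{n\log d}{B}+\frac{\Lambda}{\varepsilon}\Big\}.$$
Suppose $\min\{d,\beta\}\ge C_c$ and $n/\beta\le d^{1-c}$. Then for every $p\in[1,\infty]$,
$$\inf\ \max_{x_1,\dots,x_n}\mathbb E\|\hat\mu-\mu\|_p=\Theta_c\big(n^{1/p}\beta^{1-1/p}\big),$$
where the infimum is over secure $(\varepsilon,\delta)$-DP protocols with at most $B$ bits per user. A single protocol attains the bound for all $p$, in time $\mathrm{poly}(n,\log d)$.

The condition $n/\beta\le d^{1-c}$ is automatic in the regime $n\le d^{1-c}$ of [1]. The threshold $B\asymp n\log d$ of [1] is the end of this trade-off at which $\varepsilon=\infty$ and $\beta$ is constant. As another special case, for $(\log d)/n\ll\varepsilon\le1$, the optimal pure-DP error $\Theta(\log d/\varepsilon)$ costs $\Theta(n\varepsilon)$ bits, independently of $d$.

**Theorem 2 (the leading constant).** Let $n\to\infty$ with $\log d/\log n\to\infty$, and let $\beta=o(n)$ be a nonnegative integer. The least $B$ for which a secure protocol achieves $\|\hat\mu-\mu\|_\infty\le\beta$ with probability at least $2/3$ on every input is
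$$(1+o(1))\,\frac{n\log d}{2\beta+1}.$$
The same holds for secure $\varepsilon$-DP protocols if $\varepsilon\le1$ and $\varepsilon\beta/\log d\to\infty$.

The case $\beta=0$ was known. Already for $\beta=1$, the cost falls by a factor of three.

The upper bound in Theorem 1 comes from the next theorem. Call a protocol *plain* if each user computes an element of a finite abelian group from its item, $R$ and independent private coins, and these elements are securely summed. Call it *keyed* if the users may also use a common random key hidden from the server. Both kinds belong to the model above.

**Theorem 3 (the protocols).** Let $b$ be an integer with $1\le b\le n$ and $n/b\le d$. There are secure protocols with $O((n/b)\log d)$ bits per user, running time $\mathrm{poly}(n,\log d)$, and
$$\big(\mathbb E\|\hat\mu-\mu\|_p^2\big)^{1/2}=O(n^{1/p}b^{1-1/p})\qquad\text{for all }p\in[1,\infty],$$
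of each of the following kinds.

**(a)** A plain protocol that is $O(\log d/b)$-DP and $(\alpha,O(\alpha\log d/b^2))$-Rényi DP for all $\alpha>1$. These guarantees persist for the other users if up to $n/2$ users collude with the server.

**(b)** For $1/d\le\delta\le1/n$, a keyed protocol that is $(O(\log(1/\delta)/b),\delta)$-DP.

The table compares the upper bounds, up to constants, for $\varepsilon\le1$ in the range of Theorem 1.

| | Chen et al. [1] | This paper |
|---|---|---|
| Bits for $\ell_\infty$ error $\beta$ | $(n/\beta)\log d\log n$ | $(n/\beta)\log d$, optimal |
| Private $\ell_\infty$ error | $\sqrt{\log d\log(1/\delta)}/\varepsilon$ | $\Lambda/\varepsilon$, optimal |
| Private squared $\ell_2$ error | $n\log d\log(1/\delta)/\varepsilon^2$ | $n\Lambda/\varepsilon$, optimal |
| Pure DP | no | yes |
| Decoding time | at least $d$ | $\mathrm{poly}(n,\log d)$ |

**Scope.** The new content is in the upper bounds. The lower bounds use the method of [1] and the standard packing argument for privacy, and we prove them for completeness. Theorem 1 uses the keyed protocol only when $\delta\ge1/d$, and we claim no collusion resistance for that protocol. The decoder in Theorem 2 is not efficient. Running times count a draw from a standard distribution as one step. Constants are not optimized.

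**Ideas and credit.** The main new tool is a tree of modular counters (Section 3). It estimates a bucket by subtracting the rest of the tree from the total, and it needs only $O(1)$ bits per bucket. A second sketch (Section 4) finds the frequent items while hiding the rare ones. We also use these known ideas:

- hashing and taking medians [8];
- subsampling before aggregation [5, 9];
- identifying heavy items with error-correcting codes [10];
- hiding rare values by secret sharing [11];
- splitting geometric noise into negative binomial shares [12].

## 2. Preliminaries

All hash functions are public, pairwise independent with uniform values, and chosen independently of each other.

**Masking.** In each protocol below, user $i$ computes an element $A_i$ of a finite abelian group $G$ and sends $Y_i=A_i+U_i$. The pads $U_i$ are uniform subject to $\sum_iU_i=0$. This costs $\lceil\log|G|\rceil$ bits.

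Given $R$ and the $A_i$, the messages are uniform subject to having sum $S=\sum_iA_i$. So (S2) holds, and the view is a post-processing of $(R,S)$. All users follow the same rule, so the law of $(R,S)$ is invariant under permuting the inputs. This gives (S1).

It therefore suffices to analyse $S$, and we prove privacy for each fixed $R$. In a plain protocol, the view of the server together with a coalition is a post-processing of the sum over the other users. Our privacy proofs for Theorem 3(a) use only the noise of an arbitrary set of at least $n/2$ users, which gives the collusion claim.

Each contribution consists of a *data term* and *noise*. To prove privacy, we compare the real experiment with the one in which user $i$ omits its data term but still adds its noise. The latter experiment does not depend on $x_i$, so two such comparisons handle a replacement.

**Noise.** For $r\ge0$ and $s>0$, let $\mathrm{NB}_r(s)$ be the negative binomial law with generating function $((1-q)/(1-qz))^r$, where $q=e^{-1/s}$. We use three standard facts.

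- The parameter $r$ adds under convolution.
- The mean is at most $rs$ and the variance is at most $rs^2$.
- $\mathrm{NB}_1(s)$ is geometric. The difference of two independent copies has the discrete Laplace law $\mathrm{Lap}(s)$, with mass proportional to $e^{-|z|/s}$.

In Sections 3–5, $k=2^J$ is the least power of two that is at least $\max\{2,n/b\}$. Thus $n/k\le b$ and $k\le2n/b$.

## 3. A private frequency sketch with $O(1)$ bits per bucket

We describe one *tree row*. Take a complete binary tree with $k$ leaves, and a hash function $h$ from $[d]$ to the leaves. Leaves have height $0$ and the root has height $J$. Put
$$\lambda_j=16^j/b,\qquad M_j=2^{6j+8}.$$

User $i$ gives each leaf $u$ two weights,
$$a^+_{i,u}=\mathbf 1[h(x_i)=u]+\mathrm{NB}_{2/n}(b),\qquad a^-_{i,u}=\mathrm{NB}_{2/n}(b).$$
The indicator is the data term. For a node $v$, let $a^\pm_{i,v}$ be the sum of the corresponding weights over the leaves below $v$. To each node $v$ of height $j$, the user contributes
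$$\mathrm{Poi}(\lambda_ja^+_{i,v})-\mathrm{Poi}(\lambda_ja^-_{i,v})+\mathrm{NB}_{2/n}(8^j)-\mathrm{NB}_{2/n}(8^j)\pmod{M_j}.$$
Each occurrence of a distribution denotes a fresh draw. The number of bits in the row is
$$\sum_{j=0}^Jk2^{-j}(6j+8)\le28k.$$

Write $A_v^\pm=\sum_ia^\pm_{i,v}$, and let $Z_v$ be the total at $v$ before reduction modulo $M_j$. Given the weights, the $Z_v$ are independent, and
$$Z_v\sim\mathrm{Poi}(\lambda_jA^+_v)-\mathrm{Poi}(\lambda_jA^-_v)+L_v,$$
where $L_v$ has mean zero and variance at most $4\cdot64^j$.

To estimate $\mu_x$, let $v_J$ be the root. For $j<J$, let $v_j$ be the sibling of the height-$j$ node on the path from $h(x)$ to the root. The server lifts each counter to $[-M_j/2,M_j/2)$ and uses the lifted values in the formula
$$X=\frac{Z_{v_J}}{\lambda_J}-\sum_{j<J}\frac{Z_{v_j}}{\lambda_j}.$$
It reads no non-root counter containing $x$, so those counters are free to overflow.

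**Lemma 4.** For each input and each $x$, the estimate is within $56b$ of $\mu_x$ with probability at least $3/4$.

*Proof.* We first analyse $X$ with the unreduced counters. Put $D_v=A_v^+-A_v^-$. The subtrees at $v_0,\dots,v_{J-1}$ partition the leaves other than $h(x)$. Hence, given $h$ and the weights, $X$ has mean $D_{h(x)}$.

By pairwise independence, the expected number of users hashed below $v_j$ is at most $2^jn/k\le2^jb$. This also holds for the root. Each leaf has expected total noise weight at most $4b$. Thus
$$\mathbb E[A^+_{v_j}+A^-_{v_j}]\le5\cdot2^jb.\tag{1}$$
It follows that
$$\mathbb E(X-D_{h(x)})^2\le\sum_{j\ge0}\Big(\frac{5\cdot2^jb}{\lambda_j}+\frac{4\cdot64^j}{\lambda_j^2}\Big)=b^2\sum_{j\ge0}(5\cdot8^{-j}+4\cdot4^{-j})<16b^2.$$

The difference $D_{h(x)}-\mu_x$ has two parts. The count of other items hashed to $h(x)$ has mean at most $b$. The leaf noise is centred and has variance at most $4b^2$. Therefore $\mathbb E|X-\mu_x|\le4b+b+2b=7b$, and $\Pr[|X-\mu_x|>56b]\le1/8$.

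Finally, (1) gives $\mathbb E|Z_{v_j}|\le5\cdot32^j+2\cdot8^j\le7\cdot32^j$. The probability that some counter we read is lifted incorrectly is at most
$$\sum_{j\ge0}\frac{7\cdot32^j}{M_j/2}=\frac{28}{256}<\frac18.\qquad\blacksquare$$

By Hoeffding's inequality, the median over an odd number $T_1$ of independent rows satisfies
$$\Pr[|\mathrm{median}-\mu_x|>56b]\le e^{-T_1/8}.\tag{2}$$

A user affects $J+1$ counters, and composing over them would give a privacy loss that grows with $J$. The next lemma avoids this by using the leaf noise, which moves all these counters together.

**Lemma 5.** A tree row is $(88/b)$-DP.

*Proof.* Let $u=h(x_i)$, and let $\xi\in\{0,1\}$ indicate whether user $i$ includes its data term. For integers $s,t\ge0$, let $K_{s,t}$ be the mass function on $\mathbb Z^{J+1}$ of the vector with independent coordinates
$$\mathrm{Poi}(\lambda_js)-\mathrm{Poi}(\lambda_jt)+\mathrm{Lap}(8^j),\qquad0\le j\le J.$$
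Put $q=e^{-1/b}$ and $\pi(s)=(1-q)q^s$.

A sum of at least $n/2$ independent $\mathrm{NB}_{2/n}$ variables contains an $\mathrm{NB}_1$ variable as an independent summand. Using also Poisson additivity, we can write $(Z_v)_v$ as a sum of two independent vectors. The law of the first does not depend on $\xi$. The second is supported on the path from $u$ to the root and has law
$$F_\xi=\sum_{s,t\ge0}\pi(s)\pi(t)K_{s+\xi,t}.$$
It suffices to compare $F_0$ and $F_1$ pointwise. Put $H=\sum_t\pi(t)K_{0,t}$. Separating the terms with $s=0$ gives
$$F_0=(1-q)H+qF_1.\tag{3}$$

We claim that
$$K_{g,t+g}\ge e^{-3}K_{0,t}\qquad(1\le g\le b).\tag{4}$$
Indeed, $K_{g,t+g}(z)=\mathbb E\,K_{0,t}(z-W)$, where $W_j$ is the difference of two independent $\mathrm{Poi}(\lambda_jg)$ variables. In particular $\mathbb E|W_j|\le\sqrt{2\lambda_jg}\le\sqrt2\cdot4^j$. The Laplace summands ensure that
$$K_{0,t}(z-w)\ge K_{0,t}(z)\exp\Big(-\sum_j|w_j|/8^j\Big).$$
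Since $\sqrt2\sum_j2^{-j}<3$, Jensen's inequality proves (4).

Keeping only some terms of $F_1$ and applying (4), we get
$$F_1\ge\sum_{g=1}^b\sum_{t\ge0}\pi(g-1)\pi(t+g)K_{g,t+g}\ge e^{-3}q^b(1-q^b)H\ge H/87.$$
Since $1-q\le1/b$, equation (3) now gives
$$e^{-1/b}F_1\le F_0\le(1+87/b)F_1.$$
Removing one data term and inserting another therefore multiplies any probability by at most $e^{88/b}$. $\blacksquare$

## 4. Finding the frequent items

Fix $Q=256$ and $\rho=1/20$.

### 4.1 A code with partial secrecy

Codes of the following kind are known [13, 14]. We derive the form we need.

**Lemma 6.** For every integer $T\ge1$ there are $\ell=O(1+(\log d)/T)$ and a randomized encoding
$$x\in[d]\ \mapsto\ (s_1,\dots,s_T)\in(\mathbb F_Q^\ell)^T$$
with these properties:

1. $x$ can be recovered after any corruption of at most $\rho T$ blocks.
2. For each $x$, any set of at most $\rho T$ blocks is jointly uniform.

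The encoding uses $O(T+\log d)$ random bits. Encoding and decoding take time $\mathrm{poly}(T,\log d)$.

*Proof.* We use the following published facts about one-point codes on the Garcia–Stichtenoth tower [15]. For every $N=15\cdot16^j$ with $j\ge1$, there are a genus $g\le N/15$ and nested linear codes $C(r)\subseteq\mathbb F_{256}^N$, constructible in time $\mathrm{poly}(N)$. For $2g-2<r<N$:

- $C(r)$ has dimension $r+1-g$ and dual distance at least $r-2g+2$;
- $\lfloor(N-r-g-1)/2\rfloor$ errors can be corrected in polynomial time.

Take the least such $N\ge\max\{T,\log d\}$. The code $C(N/2)$ contains $256^{N/4}\ge d$ cosets of $C(N/4)$. Assign distinct cosets to the items, using a basis of the quotient, and encode $x$ by a uniform element of its coset.

By the dual distance bound, any $N/10$ coordinates are jointly uniform. The decoder of $C(N/2)$ corrects $N/10$ errors.

Put $\ell=\lceil N/T\rceil$. Pad with uniform symbols to length $T\ell\le2N$, and cut the word into $T$ blocks. Any $\rho T$ blocks contain at most $N/10$ symbols. $\blacksquare$

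### 4.2 The identification sketch

Let $\eta=1/d$ in the plain protocol and $\eta=\delta$ in the keyed protocol. Set
$$T=\lceil6\rho^{-2}\ln(4k/\eta)\rceil,\qquad\sigma=\frac1{Qb}.$$
In both cases $T=O(\log d)$. In the plain case $T=\Theta(\log d)$, so $\ell=O(1)$.

All holders of $x$ use the same encoding $s(x)$ from Lemma 6. In the plain protocol, its random bits are fixed to zero. In the keyed protocol they are $\omega(x)$, where the key $\omega$ is an $n$-wise independent function with uniform values. A random polynomial of degree less than $n$ over a binary field of size $d^{O(1)}$ suffices.

Choose hash functions $\tau:[d]\to[k^4]$ and $h_1,\dots,h_T:[k^4]\to[k]$. We call $\tau(x)$ the *tag* of $x$. The sketch has $T$ rows of $k$ cells, and each cell is an element of $\mathbb F_Q^{1+\ell}$. Independently in each row $t$, user $i$ does the following.

- **Data term.** With probability $\sigma$ the user is *sampled*. It then draws a uniform $r\in\mathbb F_Q$ and adds $r\cdot(1,s_t(x_i))$ to cell $h_t(\tau(x_i))$.
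- **Noise.** Independently for each cell, with probability $1-(1-1/Q)^{2/n}$, it adds a uniform element.

The sketch has $8kT(1+\ell)=O(k\log d)$ bits.

A given cell receives noise with probability at most $2/Q$. Let $U$ be the uniform mass function on a cell, and let $\nu$ be the law of the total noise added to it by a set of at least $n/2$ users. Then, pointwise,
$$\nu\ge U/Q.\tag{5}$$

For each tag $a\in[k^4]$, the server reads the cell $h_t(a)$ in every row $t$. It turns a cell $(r,y)$ into the block $y/r$, or into $0$ if $r=0$. It then runs the decoder of Lemma 6 on the resulting word. The successful outputs form a list $\mathcal L$ of at most $k^4$ items.

**Lemma 7.** With probability at least $1-2/k^2$, the list $\mathcal L$ contains every $x$ with $\mu_x\ge Q^2b$.

*Proof.* Fix such an $x$. The expected number of users who hold a different item with the same tag is at most $n/k^4\le b/k^3$. This number therefore exceeds $b$ with probability at most $k^{-3}$. Fix a $\tau$ for which it is at most $b$.

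Row $t$ yields the correct block $s_t(x)$ unless one of the following happens.

- The cell of $x$ receives noise. This has probability at most $2/Q$.
- No holder of $x$ is sampled. This has probability at most $e^{-Q}\le1/Q$.
- Some holders are sampled, but their scalars sum to zero. This has probability at most $1/Q$.
- A holder of another item is sampled and writes to the same cell. This has probability at most $\sigma(b+n/k)\le2/Q$.

These events are independent across rows, and in each row their union has probability at most $6/Q\le\rho/2$. By Hoeffding's inequality, more than $\rho T$ rows are affected with probability at most $e^{-\rho^2T/2}\le k^{-3}$. Otherwise $x$ is decoded. There are at most $k$ such items $x$, so a union bound completes the proof. $\blacksquare$

**Lemma 8.** In the plain protocol, each row is $O(1/b)$-DP.

*Proof.* Condition on the other users' data terms. Only one cell can be affected by the data term of user $i$. By (5), its law $P$ without that term gives every value probability at least $Q^{-\ell-2}$. With the term, its law is $(1-\sigma)P+\sigma P'$ for some law $P'$. The likelihood ratio lies in $[1-\sigma,\,1+\sigma Q^{\ell+2}]$, and $\ell=O(1)$. $\blacksquare$

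In the keyed protocol $\ell$ may be unbounded, so a different argument is needed.

**Lemma 9.** If $b\ge32/\rho^2$, the entire keyed sketch is $(8T/b,\delta)$-DP.

*Proof.* Let $x=x_i$, and suppose that $m$ other users hold $x$. At most $n$ distinct items occur, so $s(x)$ is independent of the encodings of the other items present. Adding the data terms of those items is therefore post-processing, and we may omit them.

Only the $T$ cells of $x$ remain relevant. Let $P_j$ be their joint law when $j$ holders of $x$ include their data terms. We compare $P_m$ and $P_{m+1}$.

Call a row *active* if some holder is sampled in it. With $j$ holders, the rows are independently active with probability $a_j=1-(1-\sigma)^j$. Given the active set $I$, the cell in row $t$ equals
$$\text{noise}+\mathbf 1[t\in I]\,r_t\,(1,s_t(x)),$$
where the $r_t$ are independent and uniform. This conditional law does not depend on $j$.

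*Case $m\ge b$.* The sequence $a_j$ is concave and $a_0=0$, so $1\le a_{m+1}/a_m\le1+1/b$. Also $(1-a_{m+1})/(1-a_m)=1-\sigma\ge e^{-1/b}$. The two laws of $I$ therefore have likelihood ratio in $[e^{-T/b},e^{T/b}]$. The same then holds for $P_m$ and $P_{m+1}$.

*Case $m<b$.* For $j\in\{m,m+1\}$ we have $a_j\le b\sigma=1/Q\le\rho/2$. Hence
$$\Pr[|I|>\rho T]\le\zeta:=e^{-\rho^2T/2}.$$
Let $P_j^*$ be the law obtained by replacing $s(x)$ with a fully uniform word. The set $I$ is independent of $s(x)$, so property 2 of Lemma 6 shows that $P_j$ and $P_j^*$ are within total variation distance $\zeta$.

Under $P_j^*$ the cells are independent, each with law
$$G_j=(1-a_j)\nu+a_j(\nu*V),$$
where $V$ is the law of $r(1,s)$ for uniform $r$ and $s$. The law $V$ has mass $1/Q$ at zero and is at most $U$ elsewhere. By (5),
$$\nu*V\le\nu/Q+U\le2Q\nu\le4QG_m.$$
Since $G_{m+1}=(1-\sigma)G_m+\sigma(\nu*V)$, we obtain
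$$1-\sigma\le G_{m+1}/G_m\le1+4/b.$$
So $P_m^*$ and $P_{m+1}^*$ have likelihood ratio in $[e^{-4T/b},e^{4T/b}]$.

In both cases, every event $E$ satisfies
$$P_m(E)\le e^{4T/b}P_{m+1}(E)+2e^{4T/b}\zeta,$$
and the same holds with $m$ and $m+1$ exchanged. Apply this once to the old item and once to the new item. We get $(8T/b,\delta')$-DP with
$$\delta'\le4e^{8T/b}\zeta\le4e^{-\rho^2T/4}\le\delta.\qquad\blacksquare$$

## 5. Proof of Theorem 3

We may assume $b\ge32/\rho^2$, since raising $b$ to this constant changes only the implied constants. If $n$ is smaller than this constant, send nothing and output zero.

Run the identification sketch together with $T_1$ independent tree rows, where $T_1$ is the least odd integer that is at least $48\ln k$. Since $k\le2d$, the total cost is $O(k\log d)$ bits. Security follows from Section 2.

**Decoding.** For $x\in\mathcal L$, let $\tilde\mu_x$ be the median of the tree estimates, clipped to $[0,n]$. Set all other coordinates of $\tilde\mu$ to zero. Obtain $\hat\mu$ by keeping the $\min\{k,d\}$ largest coordinates of $\tilde\mu$ and setting the rest to zero. With a sparse representation, all steps take time $\mathrm{poly}(n,\log d)$.

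**Accuracy.** Put $\Delta=\|\tilde\mu-\mu\|_\infty$. The list is independent of the tree rows. By Lemma 7, inequality (2) and a union bound over the list, $\Delta\le Q^2b$ except with probability
$$2/k^2+k^4e^{-T_1/8}\le3/k^2.$$
We always have $\Delta\le n\le kb$, so $\mathbb E\Delta^2=O(b^2)$.

Suppose a coordinate $y$ is not kept. One of the $k$ kept coordinates, say $z$, has $\mu_z\le n/k\le b$. Hence
$$\mu_y\le\tilde\mu_y+\Delta\le\tilde\mu_z+\Delta\le b+2\Delta.$$
This gives $\|\hat\mu-\mu\|_\infty\le b+2\Delta$. Also $\|\hat\mu-\mu\|_1\le k\Delta+n\le k(b+2\Delta)$. By interpolation,
$$\|\hat\mu-\mu\|_p\le k^{1/p}(b+2\Delta),$$
which proves the error bound.

**Privacy.** In the plain protocol there are $O(\log d)$ rows, independent given $R$. Each is $O(1/b)$-DP by Lemmas 5 and 8. Composition gives $O(\log d/b)$-DP. An $\varepsilon_0$-DP mechanism is $(\alpha,\alpha\varepsilon_0^2/2)$-Rényi DP, and Rényi parameters add under composition [16]. This proves (a).

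In the keyed protocol, $k\le2n\le2/\delta$, so $T$ and $T_1$ are both $O(\log(1/\delta))$. Lemmas 5 and 9 give $((8T+88T_1)/b,\delta)$-DP. This proves (b). $\blacksquare$

## 6. Proof of Theorem 1

### Upper bound

Take $b=\lceil C\beta\rceil$ for a large absolute constant $C$. If $b>n$, send nothing and output zero. The error is then at most $n=O(n^{1/p}\beta^{1-1/p})$.

Otherwise $\beta<n$, so $b\ge Cn\log d/B$ and $b\ge C\Lambda/\varepsilon$. Apply Theorem 3(a) if $\delta<1/d$, and Theorem 3(b) otherwise. For large $C$, the cost is at most $B$ and the privacy parameter is $O(\Lambda/b)\le\varepsilon$.

### A hard distribution

For an integer $1\le b\le n$, put $K=\lfloor n/b\rfloor$ and $m=\lfloor(d-1)/K\rfloor$. Choose $K$ disjoint groups of $m$ items in $[d-1]$. Draw $V_j$ uniformly from group $j$, independently for each $j$, and give it to a fixed set of $b$ users. Any remaining users hold item $d$.

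Let $\hat V_j$ maximize $\hat\mu$ within group $j$. If $\hat V_j\ne V_j$, then one of these two coordinates has error at least $b/2$. Let $F$ be the fraction of groups with $\hat V_j\ne V_j$. For all $p\in[1,\infty]$,
$$\|\hat\mu-\mu\|_p\ge\tfrac12\,bK^{1/p}F.\tag{6}$$

### Lower bound

Put $\kappa=c/32$ and $b=\lfloor\kappa\beta\rfloor$. For large $C_c$, the hypotheses give
$$b\ge\frac{\kappa\beta}2,\qquad\frac{n}{2\kappa\beta}\le K\le\frac{2d^{1-c}}{\kappa},\qquad m\ge d^{c/2}\ge16.$$
By (6), it suffices to prove $\mathbb EF\ge1/2$. At least one of the following two cases holds.

*Case $\beta\le2n\log d/B$.* Then $B\le4\kappa K\log d\le\frac14K\log m$. By (S2), the view with $Y_1$ deleted is independent of $V=(V_1,\dots,V_K)$. Since the $V_j$ are independent,
$$\sum_jI(V_j;\text{view})\le I(V;\text{view})\le H(Y_1)\le B.$$
Fano's inequality gives
$$\mathbb EF\ge1-\frac{B/K+1}{\log m}\ge\frac12.$$

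*Case $\beta\le2\Lambda/\varepsilon$.* Then $e^{\varepsilon b}\le2^{c\Lambda/8}$. Fix $j$ and an item $v_0$ in group $j$. Group privacy gives, for every $v$ in that group,
$$\Pr[\hat V_j=v\mid V_j=v]\le e^{\varepsilon b}\big(\Pr[\hat V_j=v\mid V_j=v_0]+b\delta\big).$$
Average over $v$, and use $1/m\le2^{-c\Lambda/2}$ and $b\delta\le\sqrt\delta\le2^{-\Lambda/2}$. This yields
$$\Pr[\hat V_j=V_j]\le e^{\varepsilon b}(1/m+b\delta)\le2^{1-3c\Lambda/8}\le\tfrac12.$$
The last step holds for large $C_c$, because $n\ge\beta\ge C_c$ and $d\ge C_c$ imply $\Lambda\ge\log C_c$. $\blacksquare$

## 7. Proof of Theorem 2

Write $a=2\beta+1$ and $r=n/a$. Then $r\to\infty$, and the claimed cost is $(1+o(1))\,r\log d$.

### Lower bound

Use the hard distribution of Section 6 with $b=a$. An estimate with error at most $\beta<a/2$ identifies every $V_j$. By (S2), the view with $Y_1$ deleted is independent of $V$. Once that part of the view and the decoder's coins are fixed, the decoder has at most $2^B$ possible outputs. Its success probability is therefore at most $2^B/m^K$. Hence
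$$B\ge K\log m-1=(1-o(1))\,r\log d.$$

### Upper bound

We find a short list containing every item of count at least $a$, and estimate the listed counts to within $\beta$. Every unlisted count lies in $[0,2\beta]$, so we output $\beta$ for it.

Fix constants $0<\gamma\le1/10$ and $L\ge8$. Let $w$ be the power of two in $[Lr,2Lr)$, and set
$$T=\Big\lceil\frac{\log d}{(\gamma-2\gamma^2)\log(L/4)}\Big\rceil,\qquad s=(\gamma-2\gamma^2)T.$$
Choose hash functions $h_1,\dots,h_T:[d]\to[w]$.

Each user starts with a zero $T\times w$ array over $\mathbb F_2$. In each row $t$, it flips cell $h_t(x_i)$ with probability $\gamma/a$; this is its data term. As noise, it flips every cell with probability $\gamma^2/(aw)$. All flips are independent. Let $A$ be the sum of the users' arrays. List an item $x$ if $A_{t,h_t(x)}=1$ in at least $s$ rows.

**Frequent items are listed.** The parity of independent bits with means $\pi_j\le1/2$ is odd with probability $(1-\prod_j(1-2\pi_j))/2$. If $\mu_x\ge a$, then, given the hash functions, each cell of $x$ independently equals $1$ with probability at least
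$$(1-e^{-2\gamma})/2\ge\gamma-\gamma^2.$$
By Hoeffding's inequality, some such item is missed with probability at most $ne^{-2\gamma^4T}$. This is $o(1)$, since $T/\log n\to\infty$.

**The list is short.** If $\mu_x=0$, the expected number of flips in its cell in a given row is at most $(\gamma+\gamma^2)r/w\le(\gamma+\gamma^2)/L$. The rows are independent. By the Chernoff bound, $x$ is listed with probability at most
$$\Big(\frac{e(1+\gamma)}{(1-2\gamma)L}\Big)^s\le(4/L)^s\le1/d.$$
At most $n$ items are present. By Markov's inequality, the list has at most $2n$ items with probability at least $1-1/n$.

**The array can be compressed.** The total number of flips is a sum of independent Bernoulli variables with mean $(\gamma+\gamma^2)rT\to\infty$. So, with probability $1-o(1)$, the array $A$ has weight at most $W=\lceil(\gamma+2\gamma^2)rT\rceil$. The number of arrays of weight at most $W$ is at most
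$$(eTw/W)^W\le(2eL/\gamma)^W.$$

Each user applies the same public, uniformly random $\mathbb F_2$-linear map to its array, and only the images are securely summed. The map has
$$B'=\lceil W\log(2eL/\gamma)+\log n\rceil$$
output bits. By a union bound, no other array of weight at most $W$ has the same image as $A$, except with probability $1/n$. So the server recovers $A$ with probability $1-o(1)$, at cost
$$B'=(1+o(1))\,\frac{1+2\gamma}{1-2\gamma}\cdot\frac{\log(2eL/\gamma)}{\log(L/4)}\cdot r\log d.\tag{7}$$

**Estimating the listed counts.** If $\beta\ge56$, add $O(\log n)$ tree rows with $b=\lfloor\beta/56\rfloor$. By (2), all listed counts are estimated to within $\beta$ with probability $1-o(1)$.

If $\beta<56$, then $r=\Theta(n)$. Hash the items into a prime field of size $\Theta(n^3)$, and securely sum the first $n$ powers of the hash values. Newton's identities recover the multiset of hash values. With probability $1-o(1)$, the hash is injective on the at most $3n$ listed or present items. This gives their exact counts.

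In either case the extra cost is $O(r\log n)=o(r\log d)$.

**Privacy.** Suppose $\varepsilon\le1$ and $\varepsilon\beta/\log d\to\infty$. Then $\beta\ge56$ eventually, so the tree rows are used. The noise parity in each cell of $A$ takes each value with probability at least $\nu_0=(1-e^{-\gamma^2/L})/2$. As in Lemma 8, one data term changes the law of a row by a factor in $[1-\gamma/a,\,1+\gamma/(a\nu_0)]$. Together with Lemma 5, this bounds the total privacy loss by $O_{\gamma,L}(\log d/a)$, which is eventually at most $\varepsilon$.

Finally, the constant factor in (7) can be made arbitrarily close to $1$ by choosing $\gamma$ small and then $L$ large. $\blacksquare$
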